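# Tight Bounds for Fare Evasion in Transit Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correa, Harks, Kreuzen and Matuschke introduced four revenue-maximization problems for fare inspection, in which fares are fixed or flexible and passengers are adaptive or not. We determine the approximation threshold of all four. With flexible fares it is $1-1/\mathrm e$. This improves their factor $\frac34(1-1/\mathrm e)$ for adaptive passengers and shows that their factor for non-adaptive passengers is optimal. With fixed fares we give a $(\ln m+3)$-approximation on networks with $m$ edges, and we show that $(1-\varepsilon)\ln m$ is NP-hard. We also prove that, under the Exponential Time Hypothesis, computing the best response of a non-adaptive passenger requires quasi-polynomial time. This matches the known upper bound.

## 1. Introduction

### 1.1 The model

We use the model of [1]. An instance consists of:

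- a directed graph with $n$ vertices and $m$ edges, where parallel edges are allowed;
- travel costs $c_e\ge0$, a fine $F>0$ and a budget $B\ge 0$;
- commodities $i$, each with an origin $s_i$, a reachable destination $t_i\ne s_i$ and a demand $d_i\ge0$.

All numbers are rational and encoded in binary. The operator chooses inspection probabilities $p\in[0,1]^E$ with $\sum_e p_e\le B$. For a path $P$, write $c(P)=\sum_{e\in P}c_e$, and likewise for other edge weights. Let $\pi(P)=\prod_{e\in P}(1-p_e)$.

Fix a commodity, and let $\operatorname{dist}(v)$ be the $c$-distance from $v$ to its destination. Let $P=(e_1,\dots,e_k)$ with $e_j=(v_{j-1},v_j)$, and put $\pi_j=\prod_{l\le j}(1-p_{e_l})$. A *non-adaptive* fare evader follows $P$ to the end. An *adaptive* one switches to a shortest path once caught. Their expected costs are

$$f_{\rm N}(P)=c(P)+F(1-\pi(P)),\qquad f_{\rm A}(P)=\sum_{j=1}^k\pi_{j-1}\big(c_{e_j}+p_{e_j}(F+\operatorname{dist}(v_j))\big).$$

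The *excess* of $P$ is $\operatorname{ex}(P,p)=f(P)-\operatorname{dist}(s_i)$, where $f$ is $f_{\rm N}$ or $f_{\rm A}$. The operator maximizes $R(p)=\sum_i d_iR_i(p)$, with $R_i$ defined as follows.

- **Flexible fares.** $R_i(p)=\min_P\operatorname{ex}(P,p)$, the highest fare that the passenger accepts.
- **Fixed fares.** Fares $T_i\in[0,F]$ are given, and buying a ticket has excess $T_i$. The passenger takes an option of least excess. Then $R_i(p)=T_i$ if she buys a ticket, and $R_i(p)=F(1-\pi(P))$ if she evades along $P$. Ties are broken in the operator's favor, although none of our revenue bounds depends on this.

Scaling $c$, $F$ and the fares by a common factor gives an equivalent instance, so rational and integral costs are interchangeable. **In Sections 2–5 we normalize $F=1$.**

### 1.2 Previous results

To our knowledge, the best previous bounds for the operator's problems are those of [1], which we quote from its arXiv version.

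- With flexible fares there is a $(1-1/\mathrm e)$-approximation for non-adaptive passengers and a $\frac34(1-1/\mathrm e)$-approximation for adaptive passengers.
- With fixed fares no approximation guarantee is given. An example shows that the LP solution can be arbitrarily bad.
- All four problems are strongly NP-hard. No inapproximability factor is given.

Related games with linearized fines [2] or a single checkpoint [3] have different objective functions.

For the passenger, [1] minimizes $f_{\rm A}$ in polynomial time. For $f_{\rm N}$ it gives an FPTAS, and a polynomial algorithm on series-parallel graphs. The journal version minimizes $f_{\rm N}$ using parametric shortest paths, of which there are $n^{O(\log n)}$ by a theorem of Gusfield (see [4]). That count is tight [4, 5, 6], but this limits only algorithms that enumerate these paths.

### 1.3 New results

Theorems 1 and 2 hold for both kinds of passengers.

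**Theorem 1 (flexible fares).**

(a) Revenue at least $(1-1/\mathrm e)\,\mathrm{OPT}$ can be achieved in polynomial time.

(b) For every $\varepsilon>0$, achieving $(1-1/\mathrm e+\varepsilon)\,\mathrm{OPT}$ is NP-hard.

Part (a) is new for adaptive passengers. Part (b) is new for both kinds.

**Theorem 2 (fixed fares).**

(a) Revenue at least $\mathrm{OPT}/(\ln m+3)$ can be achieved in deterministic polynomial time.

(b) For every $\varepsilon\in(0,1)$, achieving $\mathrm{OPT}/((1-\varepsilon)\ln m)$ for all large $m$ is NP-hard.

The Exponential Time Hypothesis (ETH) [7] implies that 3-SAT on $\nu$ variables has no $2^{o(\nu)}$-time algorithm.

**Theorem 3 (best response).** Under ETH, no algorithm minimizes $f_{\rm N}$ in time $|I|^{o(\log|I|)}$, where $|I|$ is the input length. This holds even on acyclic graphs.

The same construction shows that the $n^{O(\log n)}$ algorithm of Nikolova, Kelner, Brand and Mitzenmacher [8] for Gaussian shortest paths is optimal under ETH, up to the constant in the exponent (Corollary 8).

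## 2. The relaxation and Theorem 1(a)

Let $r(P)=c(P)-\operatorname{dist}(s_i)$ be the *detour* of $P$. It is the sum over $P$ of the reduced costs $r_{(v,w)}=c_{(v,w)}+\operatorname{dist}(w)-\operatorname{dist}(v)\ge0$. Vertices that cannot reach the destination are ignored.

**Lemma 4.** For both kinds of passengers,
$$\operatorname{ex}(P,p)=D(P,p)+1-\pi(P),$$
where $D$ is nonincreasing in each $p_e$ and $\pi(P)r(P)\le D(P,p)\le r(P)$. In particular, a shortest path has excess $1-\pi(P)$, and a path with $r(P)\ge1$ has excess at least $1$.

*Proof.* For non-adaptive passengers, $D=r(P)$. For adaptive passengers,
$$\pi_{j-1}\big(c_{e_j}+p_{e_j}\operatorname{dist}(v_j)\big)=\pi_{j-1}r_{e_j}+\pi_{j-1}\operatorname{dist}(v_{j-1})-\pi_j\operatorname{dist}(v_j).$$
Summing over $j$ and using $\sum_j\pi_{j-1}p_{e_j}=1-\pi(P)$ gives $D=\sum_j\pi_{j-1}r_{e_j}$. The claims follow. ∎

The lower bound on $D$ also appears in [1].

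For flexible fares, set $T_i=1$. In all variants, define
$$g_i(p)=\min\{T_i,\ \min_P\operatorname{ex}(P,p)\}.$$
By Lemma 4, $R_i=g_i$ for flexible fares and $R_i\le g_i$ for fixed fares. We use the relaxation of [1], with the cap $T_i$ made explicit:

$$
\begin{aligned}
\Lambda=\max\ &\sum_i d_i\lambda_i\\
\text{s.t. }\ &0\le\lambda_i\le T_i &&\text{for all } i,\\
&\lambda_i\le r(P)+x(P) &&\text{for all } i \text{ and all } s_i\text{–}t_i\text{ paths }P,\\
&x\in[0,1]^E,\quad \textstyle\sum_e x_e\le B.
\end{aligned}
$$

Separation is a shortest-path problem, so this LP is solvable in polynomial time. Since $\operatorname{ex}(P,p)\le r(P)+p(P)$, every feasible $p$ gives a feasible pair $(p,g(p))$. Hence $\Lambda\ge\mathrm{OPT}$.

Fix an optimal solution $(x,\lambda)$. We may assume that $\lambda_i=\min\{T_i,\min_P(r(P)+x(P))\}$.

**Proof of Theorem 1(a).** Output $p=x$. Consider a path $P$ of commodity $i$, and let $r=r(P)$. If $r\ge1$, its excess is at least $1\ge\lambda_i$. Otherwise, Lemma 4 and $\pi(P)\le \mathrm e^{-x(P)}$ give
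$$\operatorname{ex}(P,x)\ge1-\pi(P)(1-r)\ge1-\mathrm e^{-x(P)-r}\ge1-\mathrm e^{-\lambda_i}\ge(1-1/\mathrm e)\lambda_i .$$
The last step uses concavity and $0\le\lambda_i\le1$. Thus $R(x)\ge(1-1/\mathrm e)\Lambda$. ∎

## 3. Fixed fares: proof of Theorem 2(a)

With fixed fares, the operator does not collect the detour part of the excess. We therefore try scaled-down copies of $x$ and charge each increase in excess to revenue. Similar telescoping underlies single-price algorithms for Stackelberg pricing [9].

There are $m+1$ candidates, all feasible:
$$p^0_e=\min\{1,B/m\}\ \text{ for all } e,\qquad p^j=\tfrac jm\,x\quad(1\le j\le m).$$
For $1\le j\le m$ put $S_j=\sum_i d_ig_i(p^j)$. Define
$$b_0=S_1,\qquad b_j=j(S_{j+1}-S_j)\quad(1\le j<m),\qquad b_m=\Lambda-S_m .$$

**Lemma 5.** $R(p^j)\ge b_j$ for $0\le j\le m$.

*Proof.* We prove each inequality for a single commodity $i$ and then sum.

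*Case $j=0$.* Under $p^1$, a shortest path $P$ has excess at most $x(P)/m\le B/m$. So $g_i(p^1)\le\min\{T_i,B/m\}$. Under $p^0$, every option pays the operator at least this amount, because every path has an edge and $T_i\le1$.

*Case $1\le j<m$.* If the passenger buys a ticket under $p^j$, then $g_i(p^{j+1})\le T_i=g_i(p^j)$ and there is nothing to prove.

Suppose she evades along $P$. The function $u(\alpha)=1-\prod_{e\in P}(1-\alpha x_e)$ has a nonincreasing derivative on $[0,1]$, and $u(0)=0$. Therefore $u(\frac{j+1}m)\le(1+\frac1j)\,u(\frac jm)$. Since $D$ is nonincreasing,
$$g_i(p^{j+1})\le D(P,p^j)+\big(1+\tfrac1j\big)u\big(\tfrac jm\big)=g_i(p^j)+R_i(p^j)/j .$$

*Case $j=m$.* If she buys a ticket, then $R_i(x)=T_i\ge\lambda_i$. Suppose she evades along $P$, and let $\pi=\pi(P)$. Take the convex combination of $\lambda_i\le r(P)+x(P)$ and $\lambda_i\le1$ with weights $\pi$ and $1-\pi$. By Lemma 4,
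$$\lambda_i\le\pi r(P)+(1-\pi)+\pi x(P)\le g_i(x)+\pi x(P).$$
Finally, $\pi\le\mathrm e^{-x(P)}\le1/(1+x(P))$ gives $\pi x(P)\le1-\pi=R_i(x)$. ∎

We have $\Lambda=b_0+\sum_{j=1}^{m-1}b_j/j+b_m$ and $\sum_{j=1}^{m-1}1/j\le\ln m+0.6$. Hence
$$\max_jb_j\ge\frac{\Lambda}{\ln m+2.6}.$$

It remains to select a good candidate. In view of Theorem 3 we must avoid computing exact best responses, so we estimate the $b_j$ instead.

Let $\delta=1/(50m^3)$. For each $j\ge1$ we compute a number in $[g_i(p^j)-\delta\lambda_i,\ g_i(p^j)]$. For adaptive passengers, the algorithm of [1] gives the exact value.

For non-adaptive passengers, note that $0\le g_i(p^j)\le\lambda_i$, so we may assume $\lambda_i>0$. Round every reduced cost down to a multiple of $\delta\lambda_i/m$. This lowers the detour of a path by at most $\delta\lambda_i$. For each rounded detour $\tilde r\le\lambda_i$, compute the largest $\pi$ of an $s_i$–$t_i$ walk with that rounded detour and at most $m$ edges. This is a polynomial-size dynamic program over triples (vertex, number of edges, rounded detour).

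Return the minimum of $T_i$ and all the values $\tilde r+1-\pi$. It lies in the required interval for two reasons: a path attaining $g_i(p^j)$ has detour at most $\lambda_i$, and deleting cycles from a walk never increases $\tilde r+1-\pi$.

We thus know each $b_j$ up to an additive error of $m\delta\Lambda$. By Lemma 5, the candidate with the largest estimate has revenue at least
$$\frac{\Lambda}{\ln m+2.6}-\frac{\Lambda}{25m^2}\ \ge\ \frac{\Lambda}{\ln m+3},$$
where we used $\ln m+3\le3m$. ∎

## 4. Fixed fares: proof of Theorem 2(b)

We reduce directly from 3-SAT, without the PCP theorem. Geometrically spaced price levels are a standard device in hardness proofs for pricing [10]. In our construction, an unsatisfiable formula forces the expected fines to decrease from one commodity to the next, while the passengers' willingness to pay them increases.

### Items

Given a 3-CNF formula, create one *group* per variable, with one *item* for each truth value. After these, create one group per clause, with one item for each literal. Let $\gamma$ be the number of groups and $q$ the number of items.

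A *conflict* is a pair $(u,v)$ in which $u$ is a clause item and $v$ is the variable item that falsifies its literal. The formula is satisfiable if and only if one can select an item from every group without selecting both items of any conflict.

### The network

Let $C$ be a large constant, and set
$$h=\lceil C\ln q\rceil,\qquad \ell=qh,\qquad \tau_j=\tfrac14(1+1/q)^{j-\ell}\quad(1\le j\le\ell),$$
$$B=\ell q,\qquad \eta=\tau_1/q,\qquad L=\lceil B/\eta\rceil .$$
A *link* is a bundle of $L$ parallel edges of equal cost. Take $\ell$ disjoint copies of the following graph.

- Each item $w$ is a single *item edge* $w^-\to w^+$ of cost $0$.
- A *forward link* $w^+\to v^-$ of cost $1$ is present whenever $v$ lies in the group directly after that of $w$.
- A *conflict link* $u^+\to v^-$ of cost $0$ is present for each conflict $(u,v)$.

Commodity $j\in\{1,\dots,\ell\}$ has new vertices $s_j,t_j$, demand $d_j=1/\tau_j$ and fare $T_j=1$. Links into an item $w$ end at $w^-$, and links out of it start at $w^+$. We add:

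- links of cost $0$ from $s_j$ to each item of the first group of copy $j$, and from each item of the last group of copy $j$ to $t_j$;
- for each $i<j$, links of cost $\gamma-1$ from $s_j$ to each clause item of copy $i$, and links of cost $0$ from each variable item of copy $i$ to $t_j$;
- a *bypass link* from $s_j$ to $t_j$ of cost $\gamma-1+\tau_j$.

Origins have no incoming edges and destinations have no outgoing edges. So an $s_j$–$t_j$ path other than a bypass edge visits exactly one copy. A path through copy $j$ needs at least $\gamma-1$ forward links, and more if it uses a conflict link. A path through a copy $i<j$ pays $\gamma-1$ on entry.

Hence the shortest paths cost $\gamma-1$, and they are of exactly two kinds:

- *traversals*, which use one item from each group of copy $j$;
- *conflict routes*, which use the two items of a conflict in a copy $i<j$.

Every other path, apart from the bypass edges, has detour at least $1$ and therefore excess at least $1$. A bypass edge $e$ has excess $\tau_j+p_e$ for both kinds of passengers.

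For any feasible $p$,
$$\sum_{\text{links}}\ \min_{e\in\text{link}}p_e\le B/L\le\eta. \tag{1}$$
So some bypass edge has excess at most $\tau_j+\eta<1$. A best response is therefore either a least-inspected bypass edge or a shortest path maximizing $\pi$. In particular, $R(p)$ can be evaluated in polynomial time on these instances.

### Satisfiable formulas

Fix a conflict-free selection. In copy $j$, put probability $1$ on every unselected item edge and $(1-1/q)\tau_j$ on the selected item edge of the first group. All other edges get probability $0$. The total is at most $B$.

Every conflict route contains an edge of probability $1$, as does every traversal using an unselected item. The selected traversal has excess $(1-1/q)\tau_j$ and beats the bypass. Thus
$$R(p)=\ell(1-1/q)=h(q-1).$$

### Unsatisfiable formulas

Fix any feasible $p$. Let $y_j$ be the least inspection probability of a shortest $s_j$–$t_j$ path, counting item edges only. We claim that
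$$y_1\ge y_2\ge\dots\ge y_\ell .$$
Indeed, every shortest path of commodity $j$ contains both items of some conflict in a copy $i\le j$. For traversals this holds because the formula is unsatisfiable. Commodity $j+1$ has a conflict route that uses only those two item edges, which proves the claim.

If commodity $j$ takes the bypass, then $R_j\le\eta$. Otherwise its revenue equals its excess, and (1) gives
$$y_j\le R_j\le\min\{y_j,\tau_j\}+\eta .$$
Let $j_0$ be the first commodity that does not take the bypass. For all $j\ge j_0$,
$$R_j\le y_{j_0}+\eta\le\tau_{j_0}+2\eta .$$
Since $\sum_{j\ge i}d_j\le(q+1)/\tau_i$ for every $i$,
$$R(p)\le2\eta\sum_{j\ge1}d_j+\tau_{j_0}\sum_{j\ge j_0}d_j\le(q+1)\Big(\frac2q+1\Big)\le q+4 .$$
If $j_0$ does not exist, the same bound holds with the second sum omitted.

### Size and gap

We have $1/\tau_1\le4\mathrm e^h$, so $L=O(q^3h\,\mathrm e^h)$. There are $O(\ell q^2+\ell^2q)=O(q^3h^2)$ links. Thus $m=O(q^6h^3\mathrm e^h)$, and the reduction is polynomial for fixed $C$.

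For large $q$, which padding ensures, $\ln m\le(1+7/C)h$. The ratio between the two cases is at least $h(q-1)/(q+4)$. This exceeds $(1-\varepsilon)\ln m$ when $C$ and $q$ are large. ∎

## 5. Flexible fares: proof of Theorem 1(b)

We use Feige's theorem [11] in its bounded-degree form, as stated for example in the proof of [12, Theorem 3.1].

> For every $\varepsilon>0$ there are constants $\kappa,\Delta_0$ for which the following is NP-hard. Given a $\kappa$-uniform hypergraph $H=(U,\mathcal E)$ of maximum degree at most $\Delta_0$ and an integer $k$, distinguish between these cases:
>
> **Yes:** some $k$ vertices meet all hyperedges.
>
> **No:** any $k$ vertices meet at most a $1-1/\mathrm e+\varepsilon$ fraction of the hyperedges.

For a hypergraph with nonnegative weights $\omega_f$, let
$$\Phi(y)=\sum_f\omega_f\Big(1-\prod_{v\in f}(1-y_v)\Big).$$
On the unit cube, $\Phi$ is nondecreasing and is convex along every direction $\mathbf 1_u-\mathbf 1_v$. So for an integer $b$, its maximum subject to $\sum_v y_v\le b$ is attained at a 0/1 vector. This is pipage rounding [13]. We give $H$ the weights $1/|\mathcal E|$.

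We want each hyperedge to become the unique shortest path of a commodity, so we first remove short cycles. Cohen-Addad, Karthik and Lee [12] do this with a randomized lift. We use their idea with a constant-size template, which keeps the reduction deterministic.

**Lemma 6.** For all $\kappa,\chi$ and $\varepsilon\in(0,1)$, there are an integer $M$ and nonempty families $\Gamma_1,\dots,\Gamma_\chi$ of tuples in $[M]^\kappa$ with the following properties.

1. The incidence multigraph has no cycle of length at most $4\kappa$, including length $2$. This multigraph has a node for each element of $[M]$, a node for each member of each family, and an edge for each entry of each tuple.
2. For every $a\in[\chi]$ and all $A_1,\dots,A_\kappa\subseteq[M]$, the fraction of $\Gamma_a$ lying in $A_1\times\dots\times A_\kappa$ is at least $\prod_i(|A_i|/M)-\varepsilon$.

*Proof.* Let $K=\lceil2\kappa/\varepsilon^2\rceil$, and sample $KM$ independent uniform tuples for each family. By Hoeffding's inequality and a union bound, property 2 holds with error $\varepsilon/2$ except with probability $\chi2^{\kappa M}\mathrm e^{-\kappa M}=o(1)$.

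The expected number of cycles of length $2j$ is at most $(\chi KM)^j\kappa^{2j}M^{-j}$, which does not depend on $M$. So for large $M$, some outcome has error at most $\varepsilon/2$ and at most $\varepsilon KM/2$ short cycles. Delete one tuple from each short cycle. ∎

### The lift

Greedily color $\mathcal E$ with $\chi=\kappa\Delta_0$ colors so that intersecting hyperedges get different colors. Fix the families of Lemma 6, which depend only on $\varepsilon$.

The hypergraph $H'$ has vertex set $U\times[M]$. For each $f=(v_1,\dots,v_\kappa)\in\mathcal E$ of color $a$, and each $z\in\Gamma_a$, it has the hyperedge
$$(f,z)=\big((v_1,z_1),\dots,(v_\kappa,z_\kappa)\big)$$
of weight $1/(|\mathcal E||\Gamma_a|)$. The weights sum to $1$.

Projection to the second coordinate maps the incidence graph of $H'$ to that of the template. This map is injective on the edges at each node, because distinct hyperedges of $H$ through a common vertex have different colors. A cycle therefore maps to a closed non-backtracking walk, and such a walk contains a cycle. So the incidence graph of $H'$ has no cycle of length at most $4\kappa$.

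### The network

For each vertex $w$ of $H'$, create an edge $w^-\to w^+$ of cost $0$. For each hyperedge $f'=(w_1,\dots,w_\kappa)$ of $H'$, create *connectors* $w_j^+\to w_{j+1}^-$ of cost $1$ for $1\le j<\kappa$. Add a commodity from $w_1^-$ to $w_\kappa^+$ whose demand is the weight of $f'$. Let $P_{f'}$ be its path through these connectors, which costs $\kappa-1$. Set $B=kM$.

Every other path of this commodity costs at least $\kappa$. Suppose not, and view the connectors as undirected edges on the vertices of $H'$. The two paths together contain a cycle of at most $2\kappa-2$ connectors. The connectors of a single hyperedge form a path, so this cycle involves at least two hyperedges. Merging consecutive connectors of the same hyperedge gives a closed non-backtracking walk of length less than $4\kappa$ in the incidence graph, a contradiction.

By Lemma 4, the commodity therefore pays exactly $1-\pi(P_{f'})$, for both kinds of passengers. In particular, $R(p)$ can be evaluated in polynomial time.

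### The gap

In the Yes case, let $S$ be a set of $k$ vertices meeting all hyperedges of $H$. Putting probability $1$ on the edges of $S\times[M]$ gives revenue $1$.

In the No case, fix a feasible $p$. Assign each connector to the first vertex of its hyperedge. Let $1-y_w$ be the product of $1-p_e$ over the edge of $w$ and the connectors assigned to $w$. Then $\sum_wy_w\le kM$ and $\pi(P_{f'})\ge\prod_{w\in f'}(1-y_w)$. By pipage rounding, there is a set $S$ of at most $kM$ vertices of $H'$ with
$$R(p)\le\Phi_{H'}(y)\le\Phi_{H'}(\mathbf 1_S).$$
Put $\sigma_v=|S\cap(\{v\}\times[M])|/M$, so that $\sum_v\sigma_v\le k$. For each hyperedge of $H$, apply property 2 to the sets $A_i=\{z\in[M]:(v_i,z)\notin S\}$. Then apply pipage rounding in $H$. This gives
$$\Phi_{H'}(\mathbf 1_S)\le\Phi_H(\sigma)+\varepsilon\le1-1/\mathrm e+2\varepsilon .$$
Since $\varepsilon$ was arbitrary, Theorem 1(b) follows. ∎

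## 6. The best response: proof of Theorem 3

Take a 3-CNF formula with $\nu$ variables and $\mu=O(\nu^3)$ distinct nonempty clauses. Let $k=\lceil\sqrt\nu\rceil$. After padding, split the variables into $k$ blocks of size $k$. An assignment is then a vector $(z_1,\dots,z_k)$ of *digits* in $\{0,\dots,2^k-1\}$.

We construct a graph of size $2^{O(k)}$ with two additive edge weights. Paths that encode assignments lie exactly on a parabola, and all other paths lie strictly above it. Placing solutions on a parabola goes back to hardness proofs in quadratic programming [14]. The recursion with three copies and shifted tracks is modeled on [4, 5, 6]. Those constructions produce many extreme paths, whereas we need an exact identity and control over all paths.

### 6.1 Paths on a parabola

The graphs $\mathcal G_0,\dots,\mathcal G_k$ are layered, and each layer is a copy of the set of *tracks* $\{0,\dots,k2^k\}$. A *full path* runs from the first layer to the last.

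The graph $\mathcal G_0$ is a single layer with no edges. For $j\ge1$, $\mathcal G_j$ is the concatenation
$$\mathcal G_{j-1},\quad\text{Up},\quad\mathcal G_{j-1},\quad\text{Down},\quad\mathcal G_{j-1}.$$
For every digit $z$, Up has the edges $b\to b+z$ and Down has the edges $b\to b-z$, whenever both ends are tracks. These edges have *level* $j$ and *digit* $z$. A full path of $\mathcal G_j$ has $3^j-1$ edges.

A full path is *canonical for* $(z_1,\dots,z_j)$ if, for every $i$, all its level-$i$ edges have digit $z_i$. A canonical path ends on its starting track. In $\mathcal G_k$, every assignment has a canonical path starting at track $0$, since that path stays between tracks $0$ and $\sum_i z_i$.

Each edge carries three integer labels $(\alpha,\beta,\rho)$. Put $M_0=32^k$ and $M_j=M_{j-1}^{10}$. When building $\mathcal G_j$, write
$$M=M_{j-1},\qquad N=M^4,\qquad h=3^j,$$
and assign labels as follows.

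| Edge | Labels in $\mathcal G_j$ |
|---|---|
| First copy, old labels $(\alpha,\beta,\rho)$ | $(N\alpha,\ N^2\beta-2hN\rho,\ N\rho)$ |
| Second copy, old labels $(\alpha,\beta,\rho)$ | $(N\alpha,\ N^2\beta+4hN\rho,\ 0)$ |
| Third copy, old labels $(\alpha,\beta,\rho)$ | $(N\alpha,\ N^2\beta-2hN\rho,\ 0)$ |
| Up edge from track $b$ with digit $z$ | $(hz,\ hz^2,\ bz)$ |
| Down edge with digit $z$ | $(hz,\ hz^2,\ 0)$ |

All $\alpha$-labels are nonnegative. Define the *code* of $(z_1,\dots,z_j)$ by $\varphi_0=0$ and $\varphi_j=N\varphi_{j-1}+z_j$. Since $z_j<N$, distinct digit vectors have distinct codes. For a full path $P$ of $\mathcal G_j$, let
$$W_j=2\cdot3^j,\qquad\Delta(P)=W_j\,\beta(P)-\alpha(P)^2 .$$

**Lemma 7.** Let $P$ be a full path of $\mathcal G_j$.

(a) For each of the three labels, the absolute values along $P$ sum to at most $M_j$.

(b) If $P$ is canonical with code $\varphi$ and starts at track $b$, then $\alpha(P)=W_j\varphi$, $\beta(P)=W_j\varphi^2$ and $\rho(P)=b\varphi$. In particular, $\Delta(P)=0$.

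(c) If $P$ is not canonical, then $\Delta(P)\ge1$.

*Proof.* We use induction on $j$. The case $j=0$ is trivial.

For $j\ge1$, the number $h$, all digits and all tracks are at most $M$, and $M\ge32$. The three sums in (a) are at most
$$3M^5+2M^2,\qquad 3M^9+8M^6+2M^3,\qquad M^5+M^2 .$$
Each is at most $M^{10}$, which proves (a).

Let $P_1,P_2,P_3$ be the parts of $P$ in the three copies. Let $\alpha_i,\beta_i,\rho_i,\Delta_i$ be their values in $\mathcal G_{j-1}$. Let $z$ and $z'$ be the digits of the Up and Down edges. Put
$$A=\alpha_1+\alpha_2+\alpha_3,\qquad\sigma=2\rho_2-\rho_1-\rho_3 .$$
Then
$$\alpha(P)=NA+h(z+z'),\qquad\beta(P)=N^2\sum_i\beta_i+2hN\sigma+h(z^2+z'^2).$$
Using $W_j=2h=3W_{j-1}$, we obtain
$$\Delta(P)=N^2X+NY+h^2(z-z')^2, \tag{2}$$
where
$$X=3\sum_i\Delta_i+\sum_{i<i'}(\alpha_i-\alpha_{i'})^2,\qquad Y=4h^2\sigma-2hA(z+z').$$

By induction, $X$ is a nonnegative integer. It vanishes exactly when $P_1,P_2,P_3$ are canonical with the same code. Also $|Y|\le16M^3+12M^3<N$. So if $X\ge1$, then $P$ is not canonical and (2) gives $\Delta(P)\ge1$.

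Now suppose $X=0$. Let $\varphi$ be the common code, and let $P$ start at track $b$. The three parts start at tracks $b$, $b+z$ and $b+z-z'$. By induction,
$$\sigma=\varphi(z+z'),\qquad A=2h\varphi .$$
Hence $Y=0$ and $\Delta(P)=h^2(z-z')^2$. If $z\ne z'$, then $P$ is not canonical and $\Delta(P)\ge1$. If $z=z'$, then $P$ is canonical with code $N\varphi+z$, and
$$\alpha(P)=2h(N\varphi+z),\qquad\beta(P)=2h(N\varphi+z)^2,\qquad\rho(P)=Nb\varphi+bz .$$
This proves (b) and (c). ∎

### 6.2 Checking the clauses

For each clause, take a copy of $\mathcal G_k$ whose vertices carry an additional flag in $\{0,1\}$. An edge of level $i$ and digit $z$ sets the flag to $1$ if assigning $z$ to block $i$ makes a literal of the clause true. Otherwise it leaves the flag unchanged. Labels are inherited from $\mathcal G_k$.

The copy is entered in its first layer at track $0$ with flag $0$. It is left in its last layer at track $0$ with flag $1$.

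Join these $\mu$ graphs in series to get an acyclic graph with source $s$ and sink $t$. It has an $s$–$t$ path, since each clause on its own is satisfiable. Every such path has exactly $\ell=\mu(3^k-1)$ edges.

Put $a_e=\alpha_e$ and $b_e=\mu W_k\beta_e$. An $s$–$t$ path $P$ projects to full paths $P_1,\dots,P_\mu$ of $\mathcal G_k$, and
$$b(P)-a(P)^2=\mu\sum_i\Delta(P_i)+\sum_{i<i'}\big(\alpha(P_i)-\alpha(P_{i'})\big)^2 .$$
By Lemma 7, this is a nonnegative integer. It is zero exactly when all the $P_i$ are canonical for the same assignment. The flags allow such a path exactly when that assignment satisfies every clause. Therefore

$$\min_P\big(b(P)-a(P)^2\big)\ \begin{cases}=0&\text{if the formula is satisfiable,}\\ \ge1&\text{otherwise.}\end{cases}\tag{3}$$

### 6.3 From the parabola to fines

Set
$$Q=\Big(1+\sum_ea_e\Big)^3,\qquad p_e=\frac{a_e}Q,\qquad F=2Q^2,\qquad c_e=K+b_e-2Qa_e-a_e^2,$$
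where $K$ is the least nonnegative integer that makes all $c_e\ge0$. The Bonferroni inequalities give
$$1-\pi(P)=\frac{a(P)}Q-\frac{a(P)^2-\sum_{e\in P}a_e^2}{2Q^2}+\theta_P,\qquad0\le\theta_P\le\frac{a(P)^3}{6Q^3}.$$
Hence
$$f_{\rm N}(P)=\ell K+b(P)-a(P)^2+F\theta_P,\qquad0\le F\theta_P\le\tfrac13 .$$
By (3), the minimum of $f_{\rm N}$ is at most $\ell K+\frac13$ if the formula is satisfiable, and at least $\ell K+1$ otherwise.

The graph has $2^{O(k)}$ edges. Every edge of $\mathcal G_k$ extends to a full path by edges of digit $0$, so Lemma 7(a) bounds all labels. Consequently all numbers have $O(k10^k)$ bits. The instance thus has length $|I|=2^{O(k)}$ and is built in time $2^{O(k)}$.

An algorithm running in time $|I|^{o(\log|I|)}$ would decide the formula in time $2^{o(k^2)}=2^{o(\nu)}$, contradicting ETH. ∎

### 6.4 Gaussian shortest paths

In the problem of [8], edge lengths are independent Gaussians, and one seeks the path most likely to meet a deadline. That paper gives an $n^{O(\log n)}$ algorithm for the case where the deadline exceeds the mean length of some path.

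**Corollary 8.** Under ETH, this case cannot be solved in time $|I|^{o(\log|I|)}$.

*Proof.* Use the graph of Section 6.2. Let $\xi=1+\max_e|b_e|$, $a'_e=a_e+\xi$ and $K'=1+\max_ea'_e$. Give edge $e$ mean $K'-a'_e>0$ and variance $v_e=b_e+2\ell\xi a_e+\ell\xi^2>0$. Set the deadline to $\ell K'$, which exceeds the mean of every path.

The probability that $P$ meets the deadline is a strictly increasing function of $a'(P)/\sqrt{v(P)}$. Moreover,
$$v(P)-a'(P)^2=b(P)-a(P)^2 .$$
By (3), the largest ratio equals $1$ if the formula is satisfiable and is less than $1$ otherwise. ∎

## References

1. J. R. Correa, T. Harks, V. J. C. Kreuzen, J. Matuschke. Fare evasion in transit networks. arXiv:1405.2826, 2014. Journal version: *Operations Research* 65(1):165–183, 2017.
2. R. Borndörfer, J. Buwaya, G. Sagnol, E. Swarat. Network spot-checking games: theory and application to toll enforcing in transportation networks. *Networks* 65:312–328, 2015.
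3. B. Bahamondes, J. Correa, J. Matuschke, G. Oriolo. Adaptivity in network interdiction. *GameSec*, 2017.
4. K. Gajjar, J. Radhakrishnan. Parametric shortest paths in planar graphs. *FOCS*, 2019. arXiv:1811.05115.
5. P. J. Carstensen. *The Complexity of Some Problems in Parametric Linear and Combinatorial Programming.* PhD thesis, University of Michigan, 1983.
6. K. Mulmuley, P. Shah. A lower bound for the shortest path problem. *J. Comput. Syst. Sci.* 63, 2001.
7. R. Impagliazzo, R. Paturi. On the complexity of $k$-SAT. *J. Comput. Syst. Sci.* 62, 2001.
8. E. Nikolova, J. Kelner, M. Brand, M. Mitzenmacher. Stochastic shortest paths via quasi-convex maximization. *ESA*, 2006.
9. P. Briest, M. Hoefer, P. Krysta. Stackelberg network pricing games. *Algorithmica* 62, 2012. arXiv:0802.2841.
10. E. D. Demaine, U. Feige, M. Hajiaghayi, M. R. Salavatipour. Combination can be hard: approximability of the unique coverage problem. *SIAM J. Comput.* 38, 2008.
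11. U. Feige. A threshold of $\ln n$ for approximating set cover. *J. ACM* 45, 1998.
12. V. Cohen-Addad, Karthik C. S., E. Lee. On approximability of clustering problems without candidate centers. *SODA*, 2021. arXiv:2010.00087.
13. A. Ageev, M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. *J. Comb. Optim.* 8, 2004.
14. P. M. Pardalos, S. A. Vavasis. Quadratic programming with one negative eigenvalue is NP-hard. *J. Global Optim.* 1, 1991.
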